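\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ins}{\mathbin{\lrcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Killing forms with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n$, with Levi-Civita connection $\nabla$. A $p$-form $\varphi$ on $M$ is a {\it Killing form}, or a Killing--Yano tensor \cite{yano}, \cite{sem}, if
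\begin{equation}\label{killing}
\nabla_Y\varphi=Y\ins T
\end{equation}
for some $(p+1)$-form $T$, which must be $\frac1{p+1}d\varphi$. Equivalently, $\dot\gamma\ins\varphi$ is parallel along every geodesic $\gamma$.

Killing $1$-forms are infinitesimal isometries. For $p\ge2$, a basic question is whether Killing forms are still related to isometries. Gauduchon and Moroianu \cite{gm} point out that no such relation is known in general, and settle the case $n=4$, $p=2$: a non-parallel Killing $2$-form either produces Killing vector fields or is decomposable, and the metric is locally explicit in both cases. The classical results in higher dimension assume special holonomy \cite{ms}, a symmetric metric \cite{bms}, a second order condition on the form \cite{sem}, \cite{mor}, or a degree close to $n$ \cite{tashiro}, \cite{hoy}.

In this paper we answer the question, in all dimensions and degrees, for the Killing forms which vanish at some point. {\it Every such form comes from a compact group of isometries}, and all the corresponding metrics can be described. No curvature, genericity or analyticity assumption is made.

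\smallskip

From now on $p\ge2$, and $\varphi$ is a Killing $p$-form, not identically zero, vanishing at a point $o$. We set $V=T_oM$ and $\Omega=T_o\in\Lambda^{p+1}V^*$. The flat model is the Killing form $\varphi_\Omega$ on $V$ whose value at $x$ is $x\ins\Omega$. Each $Z\in\Lambda^{p-1}V$ defines an element $B_Z$ of $\mathfrak{so}(V)$ by
\begin{equation}\label{BZ}
\ip{B_Zx,y}=\Omega(x,y,Z).
\end{equation}
We denote by $\g$ the Lie algebra generated by the $B_Z$, and by $G\subset\SO(V)$ the corresponding connected group. By a theorem of Olmos--Reggiani \cite{or} and Nagy \cite{nagy}, $G$ is a product of groups $\SO(m)$, $m\ge p+1$, and, when $p=2$, of adjoint groups of compact simple Lie algebras.

Our main result, Theorem \ref{thm-global}, says that if $M$ is complete and simply connected, then {\it $G$ acts isometrically on $M$, and there is an equivariant map $\Phi:M\to V$ such that}
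\begin{equation}\label{main}
\varphi=\Phi^*\varphi_\Omega,\qquad g(\xi_B,\cdot)=\ip{B\Phi,d\Phi(\cdot)}\quad\text{for all }B\in\g,
\end{equation}
{\it where $\xi_B$ is the Killing vector field induced by $B$.} Conversely, the second identity in \eqref{main} implies that $\Phi^*\varphi_\Omega$ is Killing. Without completeness, we obtain a normal form near $o$, cf.\ Theorem \ref{thm-local}.

Two limiting cases are classical. For $p=1$, a Killing vector field is linear in normal coordinates centered at a zero, and its zero set is totally geodesic \cite{kob}. For $p=n-1$, the form $*\varphi$ is dual to a closed conformal vector field, and a zero forces rotational symmetry \cite{tashiro}. We know of no such result in the intermediate degrees, where $\Omega$ usually has finite stabilizer and $G$ does not preserve $\varphi$. The zero is essential: the decomposable forms of \cite[Section 6]{gm} live on conformal products of arbitrary surfaces. The classification of nowhere vanishing Killing forms is not addressed here.

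\smallskip

The key observation, Proposition \ref{prop-fields}, is that the contraction of $\varphi$ with $p-1$ vector fields which are parallel along the geodesics from $o$ is a Killing vector field. In Section \ref{sradial} we reduce it to a statement on the connection form in the radial gauge. That statement is proved in Section \ref{shigh} for $p\ge3$ and in Section \ref{stwo} for $p=2$. The map $\Phi$ is constructed in Section \ref{sansatz}, and everything is extended across the cut locus in Section \ref{sglobal}.

Section \ref{stop} contains two topological consequences. For $p\ge3$, a closed simply connected manifold carries a non-trivial Killing $p$-form with a zero, for some metric, if and only if it is diffeomorphic to $\partial(W\times D^{p+1})$ for a compact manifold $W$ with non-empty boundary. On a closed aspherical manifold, whatever the metric, non-trivial Killing $p$-forms have no zeros, so there are at most $\binom np$ independent ones. Examples are given in Section \ref{sexamples}.

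\section{Killing forms along radial geodesics}\label{sradial}

We also write $\ip{\cdot,\cdot}$ for $g$. Our conventions are $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ and $R(Y,Z,Y_1,Z_1)=\ip{R(Y,Z)Y_1,Z_1}$. By \eqref{killing}, $R(Y,Z)\varphi=Z\ins\nabla_YT-Y\ins\nabla_ZT$. This gives the well-known integrability condition
\begin{equation}\label{integ}
(R(Y,Z)\varphi)(Y,Z,U)=0\qquad\text{for all }U\in\Lambda^{p-2}TM.
\end{equation}

Let $\cU\subset V$ be a star-shaped open set on which $\exp_o$ is a diffeomorphism onto its image. We identify $\cU$ with this image. We trivialize $T\cU$ by parallel transport along the rays from $o$, so that $\nabla=d+\omega$ with $\omega$ a $1$-form with values in $\mathfrak{so}(V)$. Tensors on $\cU$ are always read in this trivialization.

Let $r=|x|$, $X=\operatorname{grad}r$ and $A=\nabla X$. Then $A$ is symmetric, $AX=0$ and $\omega_X=0$. A prime denotes the derivative along $X$. Let $E(x)\in\mathrm{GL}(V)$ be the differential of $\exp_o$ at $x$, and $\cE=rE$. Along the ray $x=r\theta$, the Jacobi fields orthogonal to $X$ and vanishing at $o$ are the $\cE v$, with $v\perp\theta$. They are exactly the solutions of $u'=Au$ orthogonal to $X$, and $v=\lim_{r\to0}u/r$. Since they are variation fields of radial geodesics,
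\begin{equation}\label{omega}
\omega_{\cE v}=\int_0^rR(X,\cE v)\,dt .
\end{equation}

For a constant $Z\in\Lambda^{p-1}V$, we define the vector field $\xi_Z$ on $\cU$ by $\ip{\xi_Z,Y}=\varphi(Y,Z)$.

\begin{lemma}\label{lem-linear}
We have $X\ins\varphi=0$ and $\varphi'=\varphi(A\cdot,\cdot,\dots,\cdot)$. Moreover $\xi_Z=EB_Zx$; in other words, $\xi_Z$ is the linear vector field $x\mapsto B_Zx$ in normal coordinates.
\end{lemma}
\begin{proof}
The form $X\ins\varphi$ is parallel along each ray and vanishes at $o$, hence is zero. If a vector field $W$ satisfies $W\ins\varphi=0$, then differentiation and \eqref{killing} give
\begin{equation}\label{ker}
(\nabla_YW)\ins\varphi=Y\ins\nabla_W\varphi .
\end{equation}
For $W=X$ this is the formula for $\varphi'$. As $A$ is symmetric, it yields $\xi_Z'=A\xi_Z$. Finally, $\xi_Z\perp X$ and $\xi_Z/r\to B_Z\theta$ as $r\to0$.
\end{proof}

We thus have
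\begin{equation}\label{phiE}
\varphi_x(Y,Z)=\Omega(x,E^tY,Z).
\end{equation}
In particular $\Omega\neq0$: otherwise the set where $\varphi$ and $\nabla\varphi$ both vanish would be non-empty, open and closed.

Let $K_x=\{W\mid W\ins\varphi_x=0\}$ and $S_x=K_x^\perp$. Placing $W$ among the factors of $Z$ in \eqref{phiE}, we see that $K_x$ is also the kernel of $x\ins\Omega$. Hence $K$ and $S$ are constant along rays. They are smooth bundles on the dense open set $\cU_0\subset\cU$ where the rank of $x\ins\Omega$ is maximal. If $x\in\cU_0$, then the whole segment $(0,x]$ lies in $\cU_0$. By Lemma \ref{lem-linear}, $A$ preserves $K$, hence $S$. So $\cE$ preserves $S$ and $K\cap X^\perp$.

The {\it centroid} $\cC$ of $\varphi$ is the space of those $L\in\operatorname{End}(S)$ for which $\varphi(L\cdot,\cdot,\dots,\cdot)$ is alternating on $S$. Equivalently, $L$ can be moved from any argument of $\varphi$ to any other. For $W\in K$, we define three endomorphisms of $S$ by
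\[
A_WY=(\nabla_YW)^S,\qquad \Theta_WY=(\omega_YW)^S,\qquad R_WY=(R(X,Y)W)^S,
\]
where the superscript denotes orthogonal projection. By \eqref{ker}, $A_W\in\cC$. Note that $A_X=A|_S$. If $W$ is constant along rays, then
\begin{equation}\label{riccati}
A_W'+A_WA=R_W,\qquad \Theta_W'+\Theta_WA=R_W .
\end{equation}
The first identity holds because $[X,Y]=-AY$ when $Y$ is constant along rays, and the second follows from \eqref{omega}.

\begin{lemma}\label{lem-bianchi}
For $W\in K$, the operator $R(X,W)$ preserves $S$, and $R(X,W)|_S=R_W-R_W^t$.
\end{lemma}
\begin{proof}
For sections $W,W_1$ of $K$, we have $T(W,W_1,Y,\dots)=(\nabla_Y\varphi)(W,W_1,\dots)=0$. By \eqref{ker}, $\nabla_{W_1}W\in K$. So $K$ is a totally geodesic foliation, and $R(X,W)$ preserves $K$ and $S$. The formula is the first Bianchi identity, because $\ip{R(Y,W)X,Z}=-\ip{R_WZ,Y}$ for $Y,Z\in S$.
\end{proof}

The following statement is proved in the next two sections.

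\begin{prop}\label{prop-key}
On $\cU_0$, for all $W\in K$:
\begin{enumerate}
\item[(a)] $R_W$ is symmetric;
\item[(b)] $R(X,Y,Z,U)=0$ for all $Y,Z,U\in S$;
\item[(c)] $\Theta_W\in\cC$.
\end{enumerate}
\end{prop}

By \eqref{omega} and Lemma \ref{lem-bianchi}, properties (a) and (b) imply
\begin{equation}\label{omegaS}
\omega_Y(S)\subset K\ \text{ for }Y\in S,\qquad \omega_W(S)=0\ \text{ for }W\in K .
\end{equation}
To prove (b), we shall use the identity
\begin{equation}\label{codazzi}
R(X,Y,Z,U)=\ip{R(Z,U)X,Y}=\ip{(\nabla_ZA)U-(\nabla_UA)Z,Y}.
\end{equation}

\begin{prop}\label{prop-fields}
Each $\xi_Z$ is a Killing vector field. Consequently, for every $B\in\g$, the vector field $\xi_B$ given in normal coordinates by $x\mapsto Bx$ is Killing on $\cU$.
\end{prop}
\begin{proof}
By density we can work on $\cU_0$. For $Z=Z_2\wedge\dots\wedge Z_p$, equation \eqref{killing} gives
\[
\ip{\nabla_Y\xi_Z,Y}=\sum_{j=2}^p\varphi(Y,Z_2,\dots,\omega_YZ_j,\dots,Z_p).
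\]
Only the $S$-components of the arguments matter. By \eqref{omegaS} and the skew-symmetry of $\omega_Y$, we have $(\omega_YZ_j)^S=\Theta_WY^S$, with $W=Z_j^K$. Since $\Theta_W\in\cC$, each term of the sum vanishes.
\end{proof}

\section{Killing forms of degree at least $3$}\label{shigh}

In this section we prove Proposition \ref{prop-key} for $p\ge3$. The centroid is then a commutative algebra, as is well known. Indeed, for $L,L_1\in\cC$,
\[
\varphi(LL_1Y,Z,U,\dots)=\varphi(L_1Y,Z,LU,\dots)=\varphi(Y,L_1Z,LU,\dots),
\]
and the last term equals both $\varphi(Y,LL_1Z,U,\dots)$ and $\varphi(L_1LY,Z,U,\dots)$. By \eqref{phiE}, $\varphi_{r\theta}$ is obtained from $\theta\ins\Omega$ by inserting $\cE^t|_S$, which is therefore an invertible element of the centroid of $\theta\ins\Omega$. It follows that the two forms have the same centroid. Thus {\it $\cC$ is constant along rays}.

\begin{proof}[Proof of {\rm(c)} and {\rm(a)}]
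By \eqref{riccati}, $R_W\in\cC$. On $S$ we have
\[
\cE(r)=\lim_{\varepsilon\to0}\varepsilon\exp\int_\varepsilon^rA\,dt\in\cC,\qquad
\Theta_W=\Big(\int_0^rR_W\cE\,dt\Big)\cE^{-1}\in\cC,
\]
which proves (c).

Next, replace $(Y,Z)$ by $(X+Y,W+Z)$ in \eqref{integ}, where $Y,Z$ and the factors of $U$ lie in $S$. The terms which are linear in each of $X,Y,W,Z$ give
\[
(R(X,W)\varphi)(Y,Z,U)=\varphi(Y,R_WZ,U)-\varphi(R_W^tY,Z,U)=\varphi(\varrho Y,Z,U),
\]
with $\varrho=R_W-R_W^t$. The left-hand side is alternating, so $\varrho\in\cC$. By Lemma \ref{lem-bianchi}, the left-hand side then equals $-p\,\varphi(\varrho Y,Z,U)$. Hence $\varrho=0$.
\end{proof}

To prove (b), we can work on the dense open set where the multiplicities of $A|_S$ are locally constant. Let $S_a$ be the eigenbundle of $A|_S$ with eigenvalue $a$. The projections onto the $S_a$ are idempotents of $\cC$. As $\cC$ has finitely many idempotents, the $S_a$ are constant along rays. Moreover, $\varphi=\sum_a\varphi_a$, where $\varphi_a$ is a $p$-form on $S_a$ with trivial kernel, and $\varphi_a'=a\varphi_a$.

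Let $D$ be the connection induced by $\nabla$ on $S$. On arguments in $S$ we have $D_Y\varphi=Y\ins T$. By \eqref{codazzi}, it suffices to show that $D_YA=0$ for $Y\in S$. This is the content of the next two lemmas.

\begin{lemma}\label{lem-par}
For $Y\in S$, the operator $D_Y$ preserves each $S_a$.
\end{lemma}
\begin{proof}
Let $a\ne b$, and let $U\in S_b$ and $Z_2,\dots,Z_p\in S_a$ be local sections. Then
\begin{equation}\label{Tab}
T(Y,U,Z_2,\dots,Z_p)=-\varphi_a\big((D_YU)^a,Z_2,\dots,Z_p\big).
\end{equation}
The left-hand side also equals $(D_{Z_2}\varphi)(Y,U,Z_3,\dots,Z_p)$. This vanishes unless $p-1$ of its $p$ arguments belong to the same eigenbundle. Hence, for $Y\in S_c$ with $c\ne a$, we get $(D_YU)^a=0$, except possibly when $p=3$ and $c=b$. Since $D$ is metric, the case $c=a$ is equivalent to the case $c=b$ with $a$ and $b$ exchanged.

It remains to show, for $p=3$, that $u(Y,Y_1):=(D_YY_1)^b$ vanishes for $Y,Y_1\in S_a$. For $U,U_1\in S_b$, equation \eqref{Tab} reads
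\[
t:=T(Y,Y_1,U,U_1)=-\varphi_b(u(Y,Y_1),U,U_1).
\]
So $u$ is skew-symmetric, and $2u(Y,Y_1)=[Y,Y_1]^b$. Choose the four sections constant along rays. Then $[X,Y]=-aY$ and $[X,Y_1]=-aY_1$, so the Jacobi identity gives $[X,[Y,Y_1]]\equiv-2a[Y,Y_1]$ modulo $S_a$. Since $[X,N]=N'-AN$ for every vector field $N$, we obtain $u'=(b-2a)u$. Hence $t'=2(b-a)t$. Exchanging the roles of $a$ and $b$ gives $t'=2(a-b)t$. Therefore $t=0$ and $u=0$.
\end{proof}

\begin{lemma}
The eigenvalues of $A|_S$ are constant along $S$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-par} and the skew-symmetry of $T$, we have $T|_S=\sum_aT_a$, with $T_a\in\Lambda^{p+1}S_a^*$. Fix an eigenvalue $b$, and let $N=(\operatorname{grad}b)^S$. Let $Y\in S_b$ be constant along rays. By \eqref{codazzi},
\[
(R(X,Y)Z)^S=\ip{N,Z}Y-\ip{Y,Z}N\qquad\text{for }Z\in S.
\]
We also have $R(X,Y)\varphi=(\nabla_Y\varphi)'-\nabla_Y(\varphi')+b\nabla_Y\varphi$. On arguments in $S$, this identity becomes
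\begin{equation}\label{Tprime}
Y\ins T_b'=\sum_aY(a)\varphi_a-N^\flat\wedge(Y\ins\varphi)+Y^\flat\wedge(N\ins\varphi).
\end{equation}
Restricting \eqref{Tprime} to $S_a$, $a\ne b$, gives $Y(a)=0$. As this holds for all pairs of distinct eigenvalues, $N\in S_b$. Contracting \eqref{Tprime} with $Y$ now gives $Y\ins(Y^\flat\wedge(N\ins\varphi_b))=0$. Summing over an orthonormal basis of $S_b$, we get $(\dim S_b-p+1)\,N\ins\varphi_b=0$. Since $\dim S_b\ge p$, we conclude that $N=0$.
\end{proof}

\section{Killing $2$-forms}\label{stwo}

In this section we prove Proposition \ref{prop-key} for $p=2$, where the centroid need not be commutative. We write $\varphi(Y,Z)=\ip{FY,Z}$. Every symmetric endomorphism of $S$ which commutes with $F$ belongs to $\cC$. By Lemma \ref{lem-linear}, $F'=FA$. Since $F'$ is skew-symmetric, $A$ commutes with $F$.

All tensors are extended complex multilinearly. Let $S_\mu\subset S\otimes\mathbb C$ be the eigenspace of $F$ with eigenvalue $i\mu\neq0$. Then $\overline{S_\mu}=S_{-\mu}$, and $\ip{S_\mu,S_\nu}=0$ unless $\mu+\nu=0$. We work on a dense open set $\cU_1\subset\cU_0$ where the multiplicities are locally constant, and where any relation $\mu+\nu+\rho=0$ which holds at a point holds near that point.

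For sections $Z\in S_\nu$, $U\in S_\rho$ and any $Y$, we have
\begin{equation}\label{Teig}
T(Y,Z,U)=\ip{(\nabla_YF)Z,U}=iY(\nu)\ip{Z,U}+i(\nu+\rho)\ip{\nabla_YZ,U}.
\end{equation}
For $W\in K$, equation \eqref{ker} gives
\begin{equation}\label{TW}
T(W,Z,U)=-i\rho\ip{A_WZ,U}.
\end{equation}
Comparing these for $\rho=-\nu$ shows that the diagonal block of $A_W$ on $S_\nu$ is the real scalar $W(\nu)/\nu$. In particular, $A$ acts on $S_\nu$ by
\[
\alpha_\nu=\alpha_{-\nu}=\nu'/\nu .
\]
Comparing them for $W=X$ and $\rho\ne-\nu$ then shows that each $S_\nu$ is constant along rays.

Let $F\cdot R$ denote the action of $F$ on $R$ as a derivation. This is an algebraic curvature tensor, and \eqref{integ} says that its sectional curvatures vanish. Hence $F\cdot R=0$. In other words, {\it $R$ vanishes on any four eigenvectors of $F$ whose eigenvalues have non-zero sum}.

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
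Since $FX=FW=0$, the operator $R_W$ preserves each $S_\mu$. By \eqref{riccati}, it acts there by a real scalar, which is the same for $\mu$ and $-\mu$. So $R_W$ is symmetric and commutes with $F$.

Let $Y\in S_\mu$, $Z\in S_\nu$ and $U\in S_\rho$. Then $R(X,Y,Z,U)=0$ unless $\mu+\nu+\rho=0$. In that case no two of $\mu,\nu,\rho$ are opposite. Setting $t=T(Y,Z,U)$, we get from \eqref{Teig}
\[
\ip{\nabla_ZU,Y}=it/\nu,\qquad\ip{\nabla_UZ,Y}=-it/\rho .
\]
By \eqref{codazzi},
\[
R(X,Y,Z,U)=it\Big(\frac{\alpha_\rho-\alpha_\mu}{\nu}+\frac{\alpha_\nu-\alpha_\mu}{\rho}\Big)=\frac{it}{\nu\rho}\,(\mu+\nu+\rho)'=0 .
\]
All these conclusions extend to $\cU_0$ by continuity.
\end{proof}

In particular, \eqref{omegaS} holds. In the rest of this section, $W$ is constant along rays. We shall use the following remark twice: a solution of $L'+LA=0$ in $\operatorname{End}(S)$ which is bounded near $o$ is zero, because $L\cE$ is constant and tends to $0$.

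\begin{lemma}\label{lem-AW}
The operator $A_W$ commutes with $A$.
\end{lemma}
\begin{proof}
Let $Y\in S_\mu$ and $Z\in S_\nu$ be constant along rays, with $\alpha_\mu\ne\alpha_\nu$. Then $\ip{R_WY,Z}=0$, so \eqref{riccati} gives $\ip{A_WY,Z}'=-\alpha_\mu\ip{A_WY,Z}$. By \eqref{TW}, the function $t=T(W,Y,Z)$ satisfies $t'=(\alpha_\nu-\alpha_\mu)t$. Exchanging $Y$ and $Z$ gives $t'=(\alpha_\mu-\alpha_\nu)t$. Hence $t=0$, that is, $\ip{A_WY,Z}=0$.
\end{proof}

\begin{lemma}\label{lem-Theta}
The operator $\Theta_W$ commutes with $A$.
\end{lemma}
\begin{proof}
The complex structure $J=F(-F^2)^{-1/2}$ of $S$ is smooth on $\cU_0$. It satisfies $J'=0$ on $\cU_1$, hence on $\cU_0$, and it commutes with $A$ and $R_W$. By \eqref{riccati}, $L=[J,\Theta_W]$ solves $L'+LA=0$. So $\Theta_W$ commutes with $J$.

Set $N_W=A_W-\Theta_W$, so that $N_WY=(d_YW)^S$ and $N_W'=-N_WA$. By \eqref{omegaS}, $\nabla$ and the flat connection $d$ induce the same connection on $S$. Subtracting their Gauss equations, we obtain
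\begin{equation}\label{gauss}
R(Y,Y_1,Z,Z_1)=\sum_W\ip{A_WY\wedge A_WY_1-N_WY\wedge N_WY_1,\;Z\wedge Z_1}
\end{equation}
for $Y,Y_1,Z,Z_1\in S$, where $W$ runs over an orthonormal basis of $K$.

Let $Y\in S_\mu$ and $Z\in S_\nu$ be constant along rays, with $\mu,\nu>0$ and $\alpha_\mu\ne\alpha_\nu$. By Lemma \ref{lem-AW}, the operators $A_W$ do not contribute to $q:=R(Y,\bar Y,\bar Z,Z)$ in \eqref{gauss}. Thus
\[
q=\sum_W\big(|\ip{N_WY,Z}|^2-|\ip{N_WY,\bar Z}|^2\big),\qquad\text{and so}\qquad q'=-2\alpha_\mu q .
\]
The same argument applied to $q=R(\bar Z,Z,Y,\bar Y)$ gives $q'=-2\alpha_\nu q$. Hence $q=0$.

Now $\ip{N_WY,Z}=-\ip{\Theta_WY,Z}=0$, because $\Theta_W$ commutes with $J$. So $q=0$ forces $\ip{\Theta_WY,\bar Z}=-\ip{N_WY,\bar Z}=0$ for all $W$. This proves the lemma on $\cU_1$, hence on $\cU_0$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
By \eqref{riccati}, property (a) and Lemma \ref{lem-Theta}, $L=\Theta_W-\Theta_W^t$ solves $L'+LA=0$. So $\Theta_W$ is symmetric. Furthermore,
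\[
[F,\Theta_W]'=[FA,\Theta_W]+[F,R_W-\Theta_WA]=0,
\]
and $[F,\Theta_W]$ tends to $0$ at $o$. So $\Theta_W$ commutes with $F$, and therefore belongs to $\cC$.
\end{proof}

\section{The equivariant Ansatz}\label{sansatz}

We first determine $G$, using the {\it skew-torsion holonomy theorem} of Olmos--Reggiani \cite{or} and Nagy \cite{nagy}, which reads as follows. Let $V$ be a Euclidean space, and let $\fh\subsetneq\mathfrak{so}(V)$ be a subalgebra acting irreducibly. Let $\beta$ be a non-zero $3$-form such that $x\ins\beta\in\fh$ for all $x$. Then $\ip{[x,y],z}=\beta(x,y,z)$ makes $V$ a compact simple Lie algebra of rank at least $2$, and $\fh=\operatorname{ad}(V)$.

\begin{lemma}\label{lem-G}
There are decompositions $V=V_0\oplus V_1\oplus\dots\oplus V_k$ (orthogonal), $\Omega=\Omega_1+\dots+\Omega_k$ and $G=G_1\times\dots\times G_k$, with $\Omega_i\in\Lambda^{p+1}V_i^*$, in which each factor is of one of the following types:
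\begin{enumerate}
\item {\rm orthogonal:} $G_i=\SO(V_i)$, with $m_i:=\dim V_i\ge p+1$, and $m_i\ne4$ if $p=2$;
\item {\rm adjoint:} $p=2$, $V_i$ is a compact simple Lie algebra of rank at least $2$, $\Omega_i(x,y,z)=\ip{[x,y],z}$, and $G_i$ is the adjoint group of $V_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_0$ be the subspace annihilated by $\g$, which is the kernel of $\Omega$. Split $V_0^\perp$ into orthogonal irreducible summands $V_i$. By \eqref{BZ}, $\Omega$ vanishes when two of its arguments lie in different summands. So $\Omega$ and $\g$ split as stated.

If $\g_i\neq\mathfrak{so}(V_i)$, apply the theorem to a non-zero contraction $\beta$ of $\Omega_i$ with $p-2$ vectors. If $p\ge3$, these vectors lie in the kernel of $\beta$, which is impossible since a simple Lie algebra has no center. So $p=2$ and the factor is adjoint. Finally, every $3$-form on $\R^4$ has a non-trivial kernel.
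\end{proof}

A {\it section} is a subspace $\fa=V_0\oplus\fa_1\oplus\dots\oplus\fa_k$, where $\fa_i\subset V_i$ is a line for an orthogonal factor and a Cartan subalgebra for an adjoint one. We set $\fm=\fa^\perp$ and $\fm_i=\fm\cap V_i$. Every vector lies in some section. For $x\in\fa$ we have $\g x\subset\fm$, and we call $x$ {\it regular} if $\g x=\fm$.

The isotropy algebra $\fl$ of a regular $x\in\fa$ acts trivially on $\fa$. It splits $\fm$ into non-trivial, pairwise inequivalent, irreducible summands: the $\fm_i$ for the orthogonal factors, and the root planes for the adjoint ones.

\begin{prop}\label{prop-Phi}
There is a smooth $\g$-equivariant map $\Phi:\cU\to V_0^\perp$ satisfying \eqref{main}, and $d\Phi_o$ is the orthogonal projection. In the radial trivialization, $\xi_B=B\Phi$ for all $B\in\g$, and $d\Phi_x$ is the identity on $\fm$ for all $x\in\fa\cap\cU$ and every section $\fa$.
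\end{prop}
\begin{proof}
By Proposition \ref{prop-fields}, $G$ acts locally by isometries, linearly in normal coordinates. So $A$ and $E$ are $\g$-equivariant. Let $x\in\fa\cap\cU_0$ be regular. Along the ray through $x$, the symmetric operator $A$ commutes with $\fl$, so it is scalar on each summand of $\fm$. Hence $E(x)$ acts by a positive scalar on each summand. We claim that there is $\Phi(x)\in V_0^\perp$ such that
\begin{equation}\label{defPhi}
E(x)Bx=B\,\Phi(x)\qquad\text{for all }B\in\g .
\end{equation}
For an orthogonal factor, $E=\lambda_i$ on $\fm_i$, and we take $\Phi_i(x)=\lambda_ix_i$.

For an adjoint factor, define the roots by $[h,u]=i\alpha(h)u$, and let $E=\lambda_\alpha$ on the root plane of $\alpha$. By \eqref{phiE}, $F$ acts on the root vectors of $\alpha$ by $i\mu_\alpha$, where $\mu_\alpha=\lambda_\alpha\alpha(x)$. Let $u,v,w$ be non-zero root vectors whose roots satisfy $\alpha+\beta+\gamma=0$. They lie in $S\otimes\mathbb C$, and $\Omega(u,v,w)\ne0$. The field induced by $\operatorname{ad}u$ has the value $-i\mu_\alpha u$ at $x$. Since $\Omega$ is $G_i$-invariant, the derivative $dF$ along this field is $[\operatorname{ad}u,F]$. By \eqref{omegaS}, $\omega$ does not contribute to $\ip{(\nabla F)v,w}$. Hence
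\[
-i\mu_\alpha T(u,v,w)=\ip{[\operatorname{ad}u,F]v,w}=i(\mu_\beta+\mu_\gamma)\,\Omega(u,v,w).
\]
With $s=\mu_\alpha+\mu_\beta+\mu_\gamma$, the cyclic symmetry of $T$ gives $s/\mu_\alpha=s/\mu_\beta=s/\mu_\gamma$. These three denominators do not all have the same sign, because $\alpha(x)+\beta(x)+\gamma(x)=0$. So $s=0$. Thus $\alpha\mapsto\mu_\alpha$ is odd and additive on roots, and $\mu_\alpha=\alpha(H)$ for some $H\in\fa_i$. Taking $\Phi_i(x)=H$ proves the claim.

The linear map $V_0^\perp\to\operatorname{Hom}(\g,V)$, $v\mapsto(B\mapsto Bv)$, is injective. By density, \eqref{defPhi} therefore defines a smooth equivariant map $\Phi$ on the whole of $\cU$. Since $E(0)$ is the identity, $d\Phi_o$ is the orthogonal projection.

At a regular $x\in\fa$, equivariance gives $\Phi(x)\in\fa$, $d\Phi(\fa)\subset\fa$ and $d\Phi(\xi_B)=B\Phi=\xi_B$. The last identity says that $d\Phi$ is the identity on $\fm$. By continuity, these properties hold on all of $\fa\cap\cU$. As $B\Phi\in\fm$, we get $\ip{\xi_B,Y}=\ip{B\Phi,d\Phi(Y)}$. Finally, $\varphi(Y,Z)=\ip{B_Z\Phi,Y}$ means that $\varphi=\Phi\ins\Omega$ in the trivialization. The kernel of this form contains $\fa$, so $\varphi=\Phi^*\varphi_\Omega$.
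\end{proof}

\begin{prop}\label{prop-converse}
Let $(M,g)$ be any Riemannian manifold, and let $\Phi:M\to V$ be a smooth map such that $\ip{B\Phi,d\Phi}$ is dual to a Killing vector field $\xi_B$ for every $B\in\g$. Then $\varphi=\Phi^*\varphi_\Omega$ is a Killing form, and
\begin{equation}\label{jets}
T=\Phi^*\Omega,\qquad\ip{\nabla_Y\xi_B,Y_1}=\ip{B\,d\Phi(Y),d\Phi(Y_1)} .
\end{equation}
\end{prop}
\begin{proof}
The skew-symmetric part of $\nabla\ip{B\Phi,d\Phi}$ is $\ip{B\,d\Phi,d\Phi}$. Its symmetric part is $\ip{B\Phi,\nabla d\Phi}$, which must therefore vanish. Now $\nabla_Y\varphi-Y\ins\Phi^*\Omega$ is a sum of terms $\Omega(\Phi,\dots,\nabla d\Phi,\dots)$. Each of them is of the form $\ip{B_Z\Phi,\nabla d\Phi}$, hence is zero.
\end{proof}

We can now state the local classification.

\begin{thm}\label{thm-local}
Let $\varphi$ be a non-trivial Killing $p$-form, $p\ge2$, vanishing at a point $o$ of a connected Riemannian manifold $(M,g)$. Then $G$ acts isometrically on every normal ball centered at $o$. Near $o$ there are coordinates $z\in V$, in which $G$ acts linearly, such that
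\begin{equation}\label{normal}
\varphi=z\ins\Omega,\qquad g=\ip{dz,dz}+h,
\end{equation}
where $h$ is a $G$-invariant symmetric tensor satisfying $h(Bz,\cdot)=0$ for all $B\in\g$.

Conversely, for every $\Omega\in\Lambda^{p+1}V^*$, the form $z\ins\Omega$ is Killing with respect to every metric of this type.
\end{thm}
\begin{proof}
The action is given by Proposition \ref{prop-fields}. The map $z=x_0+\Phi(x)$, where $x_0$ is the $V_0$-component of $x$, is an equivariant chart near $o$. In this chart \eqref{main} becomes \eqref{normal}. The converse is Proposition \ref{prop-converse} with $\Phi=z$.
\end{proof}

\section{Complete manifolds}\label{sglobal}

On a smooth manifold, a local Killing vector field need not extend. Here the form $\varphi$ provides the extension, because it determines the $1$-jets of the $\xi_B$ pointwise.

Recall \cite{kos} that Killing vector fields correspond, via their $1$-jets $(\xi^\flat,\nabla\xi^\flat)$, to the parallel sections of a connection on $\cK=T^*M\oplus\Lambda^2T^*M$. The $1$-jet of the bracket of two Killing fields is obtained from their $1$-jets by a smooth bilinear bundle map $\cK\times\cK\to\cK$, which we also call the bracket.

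Assume that $M$ is complete, and take for $\cU$ the complement of the cut locus of $o$. It is connected and dense. On $\cU$, let $j:\g\to\cK$ be the injective map sending $B$ to the $1$-jet of $\xi_B$. On the whole of $M$, define
\[
\sigma(Z)=\big(\varphi(\cdot,Z),\,T(\cdot,\cdot,Z)\big),\qquad\tau(U)=\big(0,\,\varphi(\cdot,\cdot,U)\big),
\]
for $Z\in\Lambda^{p-1}TM$ and $U\in\Lambda^{p-2}TM$. By \eqref{main} and \eqref{jets}, on $\cU$ we have
\begin{equation}\label{sigmatau}
\sigma(Z)=j\big(B_{d\Phi(Z)}\big),\qquad\tau(U)=j\big(B_{\Phi\wedge d\Phi(U)}\big).
\end{equation}
Let $\cH_y\subset\cK_y$ be the smallest subspace which contains the images of $\sigma$ and $\tau$ and is closed under the bracket.

\begin{lemma}\label{lem-H}
The spaces $\cH_y$ form a smooth subbundle of $\cK$, equal to $j(\g)$ over $\cU$.
\end{lemma}
\begin{proof}
By \eqref{sigmatau}, $\cH\subset j(\g)$ over $\cU$. Since $\cH$ is spanned by smooth sections and $\cU$ is dense, $\dim\cH_y\le\dim\g$ for all $y\in M$. It suffices to prove the reverse inequality.

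Let $\gamma(t)=\exp_o(t\theta)$, $0\le t\le\ell$, be a minimizing geodesic from $o$ to $y$. We may assume $\ell>0$, the case $y=o$ being clear from \eqref{sigmatau}. Parallel transport in $\cK$ extends $j$ continuously to an injective map $j_\ell:\g\to\cK_y$, compatible with brackets. We show that the subalgebra $\fh=j_\ell^{-1}(\cH_y)$ is equal to $\g$.

Choose a section $\fa$ containing $\theta$, and trivialize $TM$ along $\gamma$ by parallel transport. The curve $c(t)=\Phi(\gamma(t))\in\fa$ extends smoothly to $t=\ell$, because $Bc(t)=\xi_B(\gamma(t))$ is a Jacobi field for every $B\in\g$. Since $d\Phi$ is the identity on $\fm$, letting $t\to\ell$ in \eqref{sigmatau} shows that $\fh$ contains
\[
B_Z,\qquad B_{c(\ell)\wedge U},\qquad B_{\dot c(\ell)\wedge U},\qquad\text{for all }Z\in\Lambda^{p-1}\fm,\ U\in\Lambda^{p-2}\fm .
\]

An adjoint factor is generated by its root planes, so it lies in $\fh$. Consider an orthogonal factor $\g_i$. If $\theta_i=0$, the line $\fa_i$ is arbitrary. So $\fh$ contains $B_Z$ for all $Z\in\Lambda^{p-1}V_i$, and $\g_i\subset\fh$.

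If $\theta_i\ne0$, the Jacobi fields $Bc(t)$, $B\in\g_i$, are not all zero. So one of the vectors $c(\ell)$, $\dot c(\ell)$, say $v$, has a non-zero component $v_i\in\fa_i$. When $p\ge3$, we have $B_{v\wedge U}=B_{v_i\wedge U}$ for $U\in\Lambda^{p-2}\fm_i$, so $\fh$ again contains all the generators of $\g_i$. When $p=2$, we see that $\fh$ projects onto $\g_i$, so that $\fh\cap\g_i$ is an ideal of $\g_i$. This ideal contains the $B_Z$, $Z\in\fm_i$, hence is non-zero. Since $m_i\ne4$, the algebra $\g_i$ is simple, and $\g_i\subset\fh$.
\end{proof}

\begin{thm}\label{thm-global}
Let $(M,g)$ be complete and simply connected, and let $\varphi$ be a non-trivial Killing $p$-form, $p\ge2$, vanishing at $o$. Then:
\begin{enumerate}
\item[(i)] $G$ acts isometrically on $M$, fixing $o$ and inducing its given action on $V=T_oM$;
\item[(ii)] there is a smooth equivariant map $\Phi:M\to V_0^\perp$ satisfying \eqref{main};
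\item[(iii)] the zero set of $\varphi$ is the fixed point set of $G$, hence is totally geodesic;
\item[(iv)] a dense open subset of $M$ is a product $N\times G/L$, where $L$ is the stabilizer of a regular vector, and on it
\begin{equation}\label{metric}
g=g_N+\sum_{i\ \rm orthogonal}|\Phi_i|^2\,g_{\mathbb S^{m_i-1}}+\sum_{i\ \rm adjoint}\ \sum_{\alpha>0}\alpha(\Phi_i)^2\,g_\alpha .
\end{equation}
Here $\Phi_i$ is viewed as a map from $N$ to $\fa_i$, and $g_\alpha$ is the invariant tensor on $G/L$ given by the inner product on the root plane of $\alpha$.
\end{enumerate}
Conversely, if $G$ acts isometrically on a Riemannian manifold and $\Phi$ satisfies the second identity in \eqref{main}, then $\Phi^*\varphi_\Omega$ is a Killing form.
\end{thm}
\begin{proof}
(i) The bundle $\cH$ is parallel and flat over $\cU$, hence over $M$ by continuity. As $M$ is simply connected, the $\xi_B$ extend to Killing vector fields on $M$, as in \cite{nomizu}, and $j$ extends with them. These fields are complete and vanish at $o$. The group of isometries they generate is identified with $G$ by its faithful action on $T_oM$.

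(ii) It suffices to extend $\Phi$ smoothly, since its properties then follow by density. If $p=2$, then $\tau(1)=j(B_\Phi)$ on $\cU$, and $v\mapsto B_v$ is injective on $V_0^\perp$. So $\Phi$ extends.

If $p\ge3$, all factors are orthogonal. Identify $\g_i$ with $\Lambda^2V_i$ and $\cK$ with $\Lambda^2(\R\oplus T^*M)$. On $\cU$, define
\[
\Psi:V_i\to\R\oplus T^*M,\qquad\Psi(a)=\big(\ip{\Phi,a},\,d\ip{\Phi,a}\big).
\]
Equations \eqref{main} and \eqref{jets} say that $j|_{\g_i}=\Lambda^2\Psi$. In particular, $\Psi$ is injective.

Since $\dim V_i\ge3$, the map $\Psi\mapsto\Lambda^2\Psi$ between spaces of injective linear maps is an immersion with fibers $\{\pm\Psi\}$. It is proper, because the singular values of $\Psi$ satisfy $s_a^2=(s_as_b)(s_as_c)/(s_bs_c)$. So it is a double cover of a closed submanifold. By density, $j|_{\g_i}$ takes its values in this submanifold at every point of $M$. As $M$ is simply connected and $\cU$ is connected, $\Psi$ extends smoothly to $M$, and so does $\Phi_i$.

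(iii) By \eqref{main} and equivariance, $|\xi_B|=|B\Phi|$. So the fixed point set is $\Phi^{-1}(0)$. The orthogonal complement of the kernel of $\Phi\ins\Omega$ is spanned by the $B_Z\Phi$, which lie in the image of $d\Phi$. Hence $\varphi$ vanishes exactly where $\Phi\ins\Omega=0$, that is, on $\Phi^{-1}(0)$.

(iv) Let $N$ be the inverse image under $\Phi$ of a connected component of the regular set of $\fa\cap V_0^\perp$. The open set $G\cdot N$ is dense by \eqref{defPhi}. The group $L$ is connected, and it fixes $N$ pointwise because $|\xi_B|=|B\Phi|$. So $G\cdot N=N\times G/L$. By \eqref{main}, $N$ is orthogonal to the orbits, and $\Phi$ is isometric on them. This gives \eqref{metric}.

The converse is Proposition \ref{prop-converse}.
\end{proof}

\begin{rem}\label{rem-normal}
The bundle $\cH$ depends only on $g$ and $\varphi$. Every isometry preserving $\varphi$ therefore normalizes $G$. For a complete manifold which is not simply connected, the theorem applies to the universal cover, and the deck group normalizes $G$.
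\end{rem}

\section{Topological consequences}\label{stop}

Let $W$ be a compact manifold with non-empty boundary. Let $h\ge0$ be a smooth function on $W$ which vanishes exactly on $\partial W$, with $dh\ne0$ there. The hypersurface
\begin{equation}\label{hyp}
\{(w,v)\in W\times\R^m\mid |v|^2=h(w)\}
\end{equation}
is $\partial(W\times D^m)$, with its corners rounded.

\begin{thm}
Let $p\ge3$. A closed simply connected manifold $M$ admits a metric with a non-trivial Killing $p$-form having a zero if and only if $M$ is diffeomorphic to $\partial(W\times D^{p+1})$, for some compact manifold $W$ with non-empty boundary.
\end{thm}
\begin{proof}
Take $m=p+1$, and give \eqref{hyp} the metric induced by a product of a metric on $W$ with the Euclidean metric. Proposition \ref{prop-converse} applies to $\Phi=v$, with $\Omega$ the volume form of $\R^m$. The resulting Killing form is non-trivial and vanishes along $\partial W$.

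Conversely, apply Theorem \ref{thm-global}, and consider the factor $G_1=\SO(m)$, where $m\ge p+1$. Away from its zeros, $\Phi_1$ maps each $G_1$-orbit diffeomorphically onto a sphere. At a zero of $\Phi_1$, the injectivity of $\Psi$ shows that $d\Phi_1$ is onto. Near such a point we therefore have equivariant coordinates $(z,v)$, with $z$ invariant and $v=\Phi_1$.

Thus $W=M/G_1$ is a manifold with boundary, with charts $(z,|v|^2)$ near $\partial W$. The quotient map together with $\Phi_1$ identifies $M$ with \eqref{hyp}, for $h=|\Phi_1|^2$. Finally, $W\times D^m\cong(W\times D^{m-p-1})\times D^{p+1}$.
\end{proof}

\begin{thm}
Let $M$ be a closed $n$-manifold carrying, for some metric, a non-trivial Killing $p$-form with a zero, $p\ge2$. Then the natural map $H^n(\pi_1M,\R)\to H^n(M,\R)$ is zero.

In particular, for any metric on a closed aspherical manifold, non-trivial Killing $p$-forms vanish nowhere, and the space of Killing $p$-forms has dimension at most $\binom np$.
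\end{thm}
\begin{proof}
By Remark \ref{rem-normal}, $G$ acts on the universal cover and is normalized by $\Gamma=\pi_1M$. Take a smooth compactly supported function $f\ge0$ which is positive on a compact fundamental set, and average it over $G$. All its $\Gamma$-translates are then $G$-invariant. Dividing by their sum, we get a $\Gamma$-equivariant partition of unity $(\rho_\gamma)_{\gamma\in\Gamma}$ consisting of $G$-invariant functions.

Let $c$ be a homogeneous alternating real $n$-cocycle on $\Gamma$. By the usual \v Cech--de Rham formula, the image of $[c]$ is represented, up to a non-zero constant, by
\[
\sum c(\gamma_0,\dots,\gamma_n)\,\rho_{\gamma_0}\,d\rho_{\gamma_1}\wedge\dots\wedge d\rho_{\gamma_n}.
\]
This form has top degree, and its contraction with every $\xi_B$ is zero. So it vanishes off the fixed point set of $G$, hence everywhere.

If $M$ is aspherical, this is impossible on an orientable finite cover. Evaluation at any point is then injective on the space of Killing $p$-forms.
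\end{proof}

The bound $\binom np$ is attained by flat tori.

\section{Examples}\label{sexamples}

\subsection*{Rotationally symmetric metrics}
Suppose that $\Omega$ has trivial kernel and does not split as a sum of forms on two orthogonal subspaces. If $p=2$, suppose also that $\Omega$ is not the $3$-form of an adjoint factor. Then $G=\SO(n)$ by Lemma \ref{lem-G}, and Theorem \ref{thm-local} gives, in polar coordinates around $o$,
\[
g=dr^2+f(r)^2g_{\mathbb S^{n-1}},\qquad\varphi=f(r)^{p+1}\,(\theta\ins\Omega)|_{\mathbb S^{n-1}} .
\]
If $M$ is complete, its universal cover is a rotationally symmetric $\R^n$ or $S^n$. The deck group acts freely on the one or two zeros, so $M$ is diffeomorphic to $\R^n$, $S^n$ or $\R P^n$. If $g$ is moreover Einstein, then $f''/f$ is constant, and $g$ has constant sectional curvature. For $p=n-1$ we recover the theorem of Tashiro \cite{tashiro} for fields with zeros.

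\subsection*{Dimension $4$}
For $n=4$ and $p=2$, we always have $G=\SO(3)$. A Killing $2$-form with a zero therefore belongs to the decomposable case of \cite{gm}, with a round $2$-sphere as one of the two surfaces. Its zero set is a union of disjoint geodesics. This agrees with the circle of zeros found on $\mathbb S^4$ in \cite[Section 7]{gm}.

\subsection*{The adjoint family}
When all factors are orthogonal, \eqref{metric} is a multiply warped product. That Killing forms lift from the fibers of such products is known, cf.\ \cite{kkk}. Adjoint factors give metrics of a different kind.

Let $V$ be a compact simple Lie algebra of rank at least $2$, with $\Omega(x,y,z)=\ip{[x,y],z}$. Let $P$ be a smooth invariant function on $V$ such that $\{P\ge0\}$ is a compact star-shaped neighborhood of $0$, with $P$ having negative radial derivative along its boundary. The hypersurface
\[
M=\{(t,v)\in\R\times V\mid t^2=P(v)\}
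\]
is diffeomorphic to a sphere. By Proposition \ref{prop-converse}, the $2$-form $\ip{v,[dv,dv]}$ is Killing on $M$, and it has exactly two zeros. The restriction of $P$ to a Cartan subalgebra is an essentially arbitrary Weyl-invariant function. For $V=\mathfrak{su}(3)$, we thus obtain a family of metrics on $S^8$, depending on a function of two variables, each carrying a Killing $2$-form with isolated zeros.

\end{document}
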